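\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\CPB}{\overline{\mathbb{C}P^2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title{Einstein metrics and finite coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there are infinitely many closed smooth $4$--manifolds
which admit no Einstein metric, although their double coverings do.
They satisfy the strict Hitchin--Thorpe inequality and are homeomorphic
to K\"ahler--Einstein surfaces. We also show that every non-trivial
finite subgroup of $SO(4)$ acting freely on $S^3$ is the fundamental
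group of infinitely many closed $4$--manifolds without Einstein metrics
whose universal coverings are Einstein.
\end{abstract}

An Einstein metric on a closed manifold lifts to every finite covering.
In dimensions two and three there is a converse: by uniformisation and
geometrisation, a closed manifold that is finitely covered by an
Einstein manifold carries an Einstein metric itself. In dimension four
the classical obstructions cannot tell a manifold from its coverings.
This applies in particular to the Hitchin--Thorpe inequality
\begin{equation}\label{eq:HT}
2e(X)\ge 3|\sigma(X)|
\end{equation}
between the Euler characteristic and the signature, see~\cite{Besse},
both sides of which are multiplied by the degree.

The purpose of this note is to show that the converse fails in dimension
four, already for double coverings, and for manifolds which are far from
equality in~\eqref{eq:HT}. Thus the existence of an Einstein metric is
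not a commensurability invariant.

For positive scalar curvature the analogous failure was found by
B\'erard Bergery~\cite{BB} in high dimensions, and by LeBrun~\cite{L03}
and Hanke--Kotschick--Wehrheim~\cite{HKW} in dimension four. For
Einstein metrics the closest work is that of \c{S}uvaina~\cite{Su}. She
constructed free actions of cyclic groups on manifolds
$p\CP^2\#q\CPB$ which preserve no Einstein metric, but those manifolds
were not known to carry any Einstein metric at all. We know of no
published example in which the covering is Einstein and the quotient is
not. From~\cite{L03,HKW,Su} we take the device of summing with a
rational homology sphere, so that the universal covering dissolves.

To exclude Einstein metrics we use the idea of LeBrun~\cite{L96} in the
form given to it by Kotschick~\cite{K}. A blowup has many
Seiberg--Witten basic classes. Choosing one adapted to a given metric
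forces more curvature than the Gauss--Bonnet formula allows, and
geography then supplies manifolds of the required topological type. The
Einstein metrics on the coverings are those recently found by
Ozuch~\cite{Oz} and by Li--Sun~\cite{LS}, which exist when
$e\ge 3|\sigma|$. The difficulty is that LeBrun's
obstruction~\cite{L01}, applied to blowups of the known simply connected
symplectic manifolds, works only when $e<3|\sigma|$. We first extend the
obstruction to the line $e=3|\sigma|$, and then construct the examples.

\section{An obstruction on the line $e=3|\sigma|$}

All closed manifolds below are smooth, connected and oriented. We write
$\chi=\frac14(e+\sigma)$ and $c_1^2=2e+3\sigma$. For $\sigma<0$ the
equation $e=3|\sigma|$ is equivalent to $c_1^2=6\chi$.

In this section we assume $b_2^+>1$. A basic class is the real first
Chern class of a $\mathrm{Spin}^c$--structure with non-zero
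Seiberg--Witten invariant. Given a metric, $c^+$ denotes the self-dual
harmonic part of a class $c$, and $s$ the scalar curvature. The
eigenvalues of the self-dual Weyl curvature
$W_+\colon\Lambda^+\to\Lambda^+$ are
$\lambda_1\le\lambda_2\le\lambda_3$. Their sum is zero, and
$|W_+|^2=\sum\lambda_i^2$.

Our basic classes come from Taubes's theorem and the generalised blowup
formula.

\begin{prop}[\cite{Ta,KMT}]\label{p:basic}
Let $Y$ be a simply connected symplectic $4$--manifold with $b_2^+>1$,
let $Q$ be a rational homology $4$--sphere, and let
$X=Y\#j\CPB\#Q$. If $E_1,\dots,E_j$ are the exceptional classes, then
$c_1(Y)+\sum\pm E_i$ is a basic class of $X$ for every choice of signs.
\end{prop}

The following estimates are due to Witten and LeBrun, see~\cite{L01}. We
recall the proof, because we need the version involving $\lambda_1$
rather than $|W_+|$.

\begin{prop}\label{p:est}
Let $g$ be an Einstein metric on $X$, and $c$ a basic class with
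$c^+\ne0$. Then $s<0$. If $g$ is scaled so that $s=-12$, then
\begin{equation}\label{eq:est}
\Vol(X)\ge\frac{2\pi^2}{9}(c^+)^2
\qquad\text{and}\qquad
\int_X(8-2\lambda_1)^2\ge32\pi^2(c^+)^2\ .
\end{equation}
\end{pr\end{prop}
\begin{proof}
Let $f$ be a smooth positive function. The monopole equations have a
solution for the metric $f^{-2}g$. By conformal covariance this gives,
for $g$, a solution of
\[ D_A\phi=0\ ,\qquad F_A^+=if\,q(\phi)\ . \]
Here $F_A$ is the curvature of the determinant bundle, and $q$ is the
usual quadratic map to $\Lambda^+$, with
$|q(\phi)|^2=\frac18|\phi|^4$. Hence
\begin{equation}\label{eq:cplus}
32\pi^2(c^+)^2\le8\int_X|F_A^+|^2=\int_Xf^2|\phi|^4\ ,
\end{equation}
and the Weitzenb\"ock formula for $D_A$ reads
\begin{equation}\label{eq:W}
0=2\,d^*d|\phi|^2+4|\nabla_A\phi|^2+s|\phi|^2+f|\phi|^4\ .
\end{equation}

First take $f=1$ and integrate~\eqref{eq:W}. If $s\ge0$ then $\phi=0$,
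contradicting~\eqref{eq:cplus}. For $s=-12$ the Cauchy--Schwarz
inequality gives $\int|\phi|^4\le144\Vol(X)$, which is the first
estimate.

The self-dual form $\psi=2\sqrt2\,q(\phi)$ satisfies $|\psi|^2=|\phi|^4$
and $|\nabla\psi|^2\le4|\phi|^2|\nabla_A\phi|^2$. On self-dual forms
\begin{equation}\label{eq:W2}
(d+d^*)^2=\nabla^*\nabla-2W_++\frac s3\ ,
\end{equation}
so that $\int|\nabla\psi|^2\ge\int(2\lambda_1+4)|\phi|^4$. Multiplying
\eqref{eq:W} by $|\phi|^2$ and integrating, we obtain
\[ \int_Xf|\phi|^6\le\int_X(8-2\lambda_1)|\phi|^4\ . \]
The function $8-2\lambda_1$ is continuous and positive. If
$f^2\ge8-2\lambda_1$, then H\"older's inequality gives
\[
\int_Xf|\phi|^6\le\int_Xf^2|\phi|^4\le
\Big(\int_Xf^4\Big)^{1/3}\Big(\int_Xf|\phi|^6\Big)^{2/3}\ ,
\]
and so $\int f^2|\phi|^4\le\int f^4$. Now use~\eqref{eq:cplus} and let
$f^2$ converge uniformly to $8-2\lambda_1$.
\end{proof}

For an Einstein metric with $s=-12$ we define the function
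\[ P=\tfrac23(1+2\lambda_1)^2+(\lambda_3-\lambda_2)^2\ \ge\ 0\ . \]
As $2|W_+|^2=3\lambda_1^2+(\lambda_3-\lambda_2)^2$, we have the
pointwise identity
\[ \frac{s^2}{24}+2|W_+|^2=\frac1{12}(8-2\lambda_1)^2+P\ . \]
The integral of the left hand side is $4\pi^2(2e+3\sigma)$. In the
situation of Proposition~\ref{p:est} we therefore have
\begin{equation}\label{eq:defect}
2e(X)+3\sigma(X)\ \ge\ \frac23(c^+)^2+\frac1{4\pi^2}\int_XP\ .
\end{equation}
Dropping the last term gives LeBrun's obstruction~\cite{L01}. We need to
know that this term is at least a fixed multiple of the volume. The size
of the multiple is irrelevant for our purpose, so we use a compactness
argument. It rests on the following special case of a result of
Derdzi\'nski~\cite{De}.

\begin{lem}\label{l:local}
There is no Einstein metric with $s=-12$ and $P\equiv0$ on an open ball
in $\R^4$.
\end{lem}
\begin{proof}
If $P\equiv0$, the eigenvalues of $W_+$ are $-\frac12,\frac14,\frac14$
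everywhere. Thus
\[ W_+=\tfrac14\,\mathrm{Id}-\tfrac38\,\omega\otimes\omega \]
for a smooth self-dual form $\omega$ with $|\omega|^2=2$. By the second
Bianchi identity, $W_+$ is divergence-free. In an orthonormal frame
$e_i$ this says
\[
\sum_i(\iota_{e_i}\nabla_{e_i}\omega)\otimes\omega
+\sum_i\iota_{e_i}\omega\otimes\nabla_{e_i}\omega=0
\]
in $T^*\otimes\Lambda^+$. Each $\nabla_{e_i}\omega$ is orthogonal to
$\omega$, and the $\iota_{e_i}\omega$ form a coframe. Hence
$\nabla\omega=0$. Then~\eqref{eq:W2} gives
$W_+\omega=\frac s6\omega=-2\omega$, whereas
$W_+\omega=-\frac12\omega$.
\end{proof}

Let $A_rh(p)$ be the average of a function $h$ over the ball $B(p,r)$.
We normalise the length of the curvature tensor so that
$\int|\Rm|^2=8\pi^2e$ for Einstein metrics.

We shall use Anderson's $\varepsilon$--regularity theorem~\cite{An}, see
also~\cite[Section~1]{CT}. It states that there are constants
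$\varepsilon_0,C_0>0$ such that, on any closed Einstein $4$--manifold
with $s=-12$ and for any $r\le1$,
\begin{equation}\label{eq:reg}
r^4A_r(|\Rm|^2)(p)\le\varepsilon_0
\quad\Longrightarrow\quad
|\Rm|\le C_0r^{-2}\ \text{ on }B(p,r/2)\ .
\end{equation}
Because the hypothesis concerns the average of $|\Rm|^2$, no lower bound
on the volume of the ball is required.

\begin{lem}\label{l:gap}
For each $r\in(0,1]$ there is a $\delta(r)>0$ with the following
property. If $p$ is a point of a closed Einstein $4$--manifold with
$s=-12$, and $r^4A_r(|\Rm|^2)(p)\le\varepsilon_0$, then
$A_rP(p)\ge\delta(r)$.
\end{lem}
\begin{proof}
Fix $r$, and suppose that $(X_i,g_i,p_i)$ satisfy the hypothesis, with
$A_rP(p_i)\to0$. By~\eqref{eq:reg} the curvatures are uniformly bounded
on $B(p_i,r/2)$. As the metrics are Einstein, each covariant derivative
of the curvature is then uniformly bounded on $B(p_i,r/4)$. These
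interior estimates do not involve the injectivity radius, because they
can be applied after pulling back by exponential maps.

The ordered eigenvalues are Lipschitz functions of $W_+$. Hence $P$ has
a Lipschitz constant $L$ along paths in $B(p_i,r/4)$ which is
independent of $i$. Suppose that $P(q)\ge\eta>0$ for some
$q\in B(p_i,r/8)$. Then $P\ge\eta/2$ on $B(q,t)$, where
$t=\min\{r/8,\eta/2L\}$. Therefore
\[
A_rP(p_i)\ \ge\ \frac\eta2\cdot\frac{\Vol B(q,t)}{\Vol B(q,2r)}\ .
\]
By the Bishop--Gromov inequality, the right hand side has a positive
lower bound independent of $i$. It follows that $P$ tends to zero
uniformly on the balls $B(p_i,r/8)$.

Choose $\rho\in(0,r/8)$, depending only on the curvature bound, so that
$\exp_{p_i}$ is a local diffeomorphism on the ball of radius $\rho$ and
distorts lengths by at most a factor two. Using oriented orthonormal
frames, pull the $g_i$ back to the ball of radius $\rho$ in $\R^4$. In
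these normal coordinates the bounds on the curvature and its derivatives
bound all derivatives of the metric coefficients. A subsequence
therefore converges smoothly on compact subsets. The limit is an
Einstein metric with $s=-12$ and $P\equiv0$, contradicting
Lemma~\ref{l:local}.
\end{proof}

\begin{prop}\label{p:gap}
There is a universal constant $\varepsilon_1>0$ such that, if $g$ is an
Einstein metric on $X$ and $c$ is a basic class with
$(c^+)^2\ge e(X)>0$, then
\[ 2e(X)+3\sigma(X)\ \ge\ \big(\tfrac23+\varepsilon_1\big)(c^+)^2\ . \]
\end{prop}
\begin{proof}
Scale $g$ so that $s=-12$. The first estimate in~\eqref{eq:est} gives
\begin{equation}\label{eq:energy}
\int_X|\Rm|^2=8\pi^2e(X)\le8\pi^2(c^+)^2\le36\Vol(X)\ .
\end{equation}
By the Bishop--Gromov inequality there is a universal $C$ such that
\[ \Vol B(q,r)\le\Vol B(p,2r)\le C\Vol B(p,r) \]
whenever $d(p,q)<r\le1$. For $h\ge0$, Fubini's theorem then gives
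\begin{equation}\label{eq:fubini}
\int_XA_rh=\int_Xh(q)\int_{B(q,r)}\frac{dp}{\Vol B(p,r)}\,dq
\ \le\ C\int_Xh\ .
\end{equation}

Fix $r\le1$ with $72Cr^4\le\varepsilon_0$, and let $\delta=\delta(r)$.
Both numbers are universal. By~\eqref{eq:energy} and~\eqref{eq:fubini},
the set where $r^4A_r(|\Rm|^2)>\varepsilon_0$ has volume at most
$\frac12\Vol(X)$. On its complement $A_rP\ge\delta$, by
Lemma~\ref{l:gap}. Using~\eqref{eq:fubini} and~\eqref{eq:est} again, we
find
\[
\frac1{4\pi^2}\int_XP\ \ge\ \frac{\delta}{8\pi^2C}\Vol(X)\ \ge\
\frac{\delta}{36C}(c^+)^2\ .
\]
By~\eqref{eq:defect} we may take $\varepsilon_1=\delta/36C$.
\end{proof}

Fix once and for all an $\varepsilon\in(0,1)$ with
$(\frac23+\varepsilon_1)(9-\varepsilon)>6$. The following is the
obstruction we need.

\begin{thm}\label{t:obstruction}
Let $Y$ be a simply connected symplectic $4$--manifold with
$\chi(Y)=x\ge2$ and $c_1^2(Y)=y\ge(9-\varepsilon)x$. For every rational
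homology $4$--sphere $Q$, the manifold
\[ X=Y\#(y-6x)\CPB\#Q \]
has $e(X)=6x$ and $\sigma(X)=-2x$, and admits no Einstein metric.
\end{thm}
\begin{proof}
We have $\chi(X)=x$ and $c_1^2(X)=6x$, which gives the values of $e$ and
$\sigma$. Suppose that $g$ is an Einstein metric on $X$. As
in~\cite{L96,K}, we orient each exceptional class so that
$E_i^+\cdot c_1(Y)^+\ge0$. By Proposition~\ref{p:basic} the class
$c=c_1(Y)+\sum E_i$ is basic. The intersection form is positive definite
on self-dual harmonic forms, so
\[ (c^+)^2\ \ge\ (c_1(Y)^+)^2\ \ge\ y\ >\ e(X)\ . \]
Proposition~\ref{p:gap} now gives
$6x\ge(\frac23+\varepsilon_1)(9-\varepsilon)x>6x$, which is absurd.
\end{proof}

\section{Failure of descent}

Write $M_k=k\CP^2\#(2k+1)\CPB$, so that $e(M_k)=3|\sigma(M_k)|=3k+3$. We
use two existence results. The first was obtained independently in two
recent preprints.

\begin{thm}[Ozuch~\cite{Oz}, Li--Sun~\cite{LS}]\label{t:exist}
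For every $k\ge2$ the manifold $M_k$ admits an Einstein metric of
positive scalar curvature.
\end{thm}

Li and Sun treat all the manifolds $p\CP^2\#q\CPB$ with $e\ge3|\sigma|$;
see also the account in~\cite{LL}. We need only the case of equality.

A $4$--manifold is said to dissolve if it is diffeomorphic to a
connected sum of copies of $\CP^2$ and $\CPB$.

\begin{thm}[Braungardt--Kotschick~\cite{BK}]\label{t:geo}
For every $\eta>0$ there is a constant $c(\eta)$ such that each pair of
positive integers $(x,y)$ with $y\le(9-\eta)x-c(\eta)$ is realised as
$(\chi,c_1^2)$ by a simply connected minimal symplectic $4$--manifold
$Y$ for which $Y\#\CP^2$ dissolves.
\end{thm}

We can now prove our main result.

\begin{thm}\label{t:main}
There is an integer $x_0$ with the following property. Let
$G\subset SO(4)$ be a finite group of order $n\ge2$ acting freely on
$S^3$, for example any non-trivial cyclic group. For every integer
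$x\ge x_0$ there is a closed oriented smooth $4$--manifold $X=X(G,x)$
such that:
\begin{itemize}
\item[\bf1\rm)] $\pi_1(X)\cong G$,
\item[\bf2\rm)] $e(X)=6x$ and $\sigma(X)=-2x$, so that~\eqref{eq:HT} is
strict,
\item[\bf3\rm)] $X$ admits no Einstein metric,
\item[\bf4\rm)] the universal covering of $X$ is diffeomorphic to
$M_{2nx-1}$, and so admits an Einstein metric.
\end{itemize}
\end{thm}
\noindent
In particular $G$ acts freely on the Einstein manifold $M_{2nx-1}$
without preserving any Einstein metric, of any sign.

\begin{proof}
Choose $x_0\ge2$ so large that for all $x\ge x_0$ there is an integer
$y$ with
\[ (9-\varepsilon)x\ \le\ y\ \le\ (9-\varepsilon/2)x-c(\varepsilon/2)\ . \]
Let $Y$ be the manifold given by Theorem~\ref{t:geo} for $(x,y)$, and
put $j=y-6x>0$.

Let $Q$ be obtained from $S^1\times(S^3/G)$ by surgery on a circle
$S^1\times\{\mathrm{pt}\}$, with the product framing. Then
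$\pi_1(Q)=G$ and $e(Q)=2$, so $Q$ is a rational homology sphere. Set
\[ X=Y\#j\CPB\#Q\ . \]
Property 1) is clear, and 2) and 3) follow from
Theorem~\ref{t:obstruction}.

The universal covering $\widetilde Q$ is obtained from $S^1\times S^3$
by surgery on $n$ parallel circles. The first surgery produces $S^4$.
Each later one takes place in a simply connected manifold, and so adds a
connected summand which is an $S^2$--bundle over $S^2$. The connected
sum of either such bundle with $\CPB$ is $\CP^2\#2\CPB$. As $j>0$, we
obtain
\[
\widetilde X\ \cong\ nY\#nj\CPB\#\widetilde Q\ \cong\
nY\#(n-1)\CP^2\#(nj+n-1)\CPB\ .
\]
Since $n\ge2$, there is a summand $\CP^2$. The manifold $Y\#\CP^2$
dissolves, and the result again has a summand $\CP^2$, because its
$b_2^+$ is positive. Thus we can dissolve the $n$ copies of $Y$ one
after the other, and $\widetilde X\cong p\CP^2\#q\CPB$.

From $e(\widetilde X)=6nx$ and $\sigma(\widetilde X)=-2nx$ we get
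$p=2nx-1$ and $q=2p+1$. Theorem~\ref{t:exist} completes the proof.
\end{proof}

Taking $n$ prime, we see that the smallest degree of an Einstein
covering of a closed $4$--manifold can be finite and arbitrarily large.

\begin{rem}\rm
If one is content with coverings of large, unspecified degree, then
examples of one fixed Euler characteristic can be found without
Proposition~\ref{p:gap}. Let $Y$ be the symplectic manifold homeomorphic
to $3\CP^2\#4\CPB$ constructed by Akhmedov--Park~\cite{AP}. It has
$c_1^2=15$. By Ishida--LeBrun~\cite{IL}, if $b_2^+(N)=0$, then $4Y\#N$
has no Einstein metric as soon as
\[ 16-(2e+3\sigma)(N)\ \ge\ \tfrac43c_1^2(Y)=20\ . \]
This holds for $N=9\CPB\#Q$. The manifold $4Y\#9\CPB$ is homotopy
equivalent to $M_{12}$, and so becomes diffeomorphic to it after summing
both with enough copies of $S^2\times S^2$, by Wall~\cite{Wall}. For
large $n$ these copies are supplied by $\widetilde Q$, and the universal
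covering of $4Y\#N$ is $M_{13n-1}$. This argument gives no information
about double coverings.
\end{rem}

Next we show that, for infinitely many of our examples, no invariant of
the underlying topological manifold can account for the absence of
Einstein metrics.

\begin{thm}\label{t:pairs}
There are infinitely many pairs $(X_u,Z_u)$ of closed oriented smooth
$4$--manifolds with fundamental group $\Z/2$, with different Euler
characteristics for different $u$, such that:
\begin{itemize}
\item[\bf1\rm)] $X_u$ is homeomorphic to $Z_u$,
\item[\bf2\rm)] $Z_u$ admits a K\"ahler--Einstein metric of negative
scalar curvature,
\item[\bf3\rm)] $X_u$ admits no Einstein metric,
\item[\bf4\rm)] the double covering of $X_u$ admits an Einstein metric
of positive scalar curvature.
\end{itemize}
\end{thm}
\begin{proof}
For $u\ge1$ put $(a,b)=(6,4u)$ and $(c,d)=(1,26u+5)$. Consider the
involution
\[ \iota(x_0,x_1;y_0,y_1)=(x_0,-x_1;y_0,-y_1) \]
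of $\CP^1\times\CP^1$, which has four fixed points. Let $F$ and $F'$ be
general $\iota$--invariant polynomials of bidegrees $(2a,2b)$ and
$(2c,2d)$. The first of these linear systems contains the monomials
$x_i^{2a}y_j^{2b}$, so it has no base points, and likewise for the
second. By Bertini's theorem the curves $F=0$ and $F'=0$ are smooth,
meet transversally, and avoid the fixed points.

The equations $z^2=F$ and $w^2=F'$ therefore define a smooth surface
$S_u$ in the total space of $\mathcal O(a,b)\oplus\mathcal O(c,d)$. It
is obtained from $\CP^1\times\CP^1$ by two successive double coverings
branched along smooth ample curves, and so is simply connected,
cf~\cite{Ca}. Its canonical bundle is the pullback of
\[ \mathcal O(a+c-2,b+d-2)=\mathcal O(5,30u+3) \]
under a finite map of degree four, and is therefore ample. We find
\begin{align*}
c_1^2(S_u)&=8\cdot5\cdot(30u+3)=1200u+120\ ,\\
\chi(S_u)&=1+(a-1)(b-1)+(c-1)(d-1)+(a+c-1)(b+d-1)\\
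&=200u+20\ .
\end{align*}
Thus $c_1^2=6\chi$. The signature $-400u-40$ is not divisible by $16$,
so $S_u$ is not spin.

Lift $\iota$ to an involution of $S_u$ by $(z,w)\mapsto(-z,w)$. As $a$
and $b$ are even, this lift acts by $-1$ on the fibre of
$\mathcal O(a,b)$ over each of the four fixed points. Over these points
$z\ne0$, so the lift is free. The quotient $Z_u$ has fundamental group
$\Z/2$ and ample canonical bundle, with $\chi(Z_u)=100u+10$ and
$c_1^2(Z_u)=6\chi(Z_u)$. The theorem of Aubin and Yau, see~\cite{Besse},
gives 2).

For all $u$ with $100u+10\ge x_0$, let $X_u=X(\Z/2,100u+10)$. Then 3)
and 4) hold by Theorem~\ref{t:main}.

By Hambleton--Kreck~\cite{HK}, a closed oriented smooth $4$--manifold
with finite cyclic fundamental group and non-spin universal covering is
determined up to homeomorphism by its fundamental group and its
intersection form. The universal coverings of $X_u$ and $Z_u$ are not
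spin, so in particular both intersection forms are odd. They are
indefinite, of the same rank and signature, and hence isomorphic. This
proves 1).
\end{proof}

The same ingredients have a consequence in the simply connected case.

\begin{cor}\label{c:three}
Infinitely many simply connected closed topological $4$--manifolds have
three distinct smooth structures, of which the first admits an Einstein
metric of positive scalar curvature, the second admits one of negative
scalar curvature, and the third admits no Einstein metric.
\end{cor}
\begin{proof}
Let $x=200u+20\ge x_0$, and choose $Y$ and $j$ as in the proof of
Theorem~\ref{t:main}. The manifolds $M_{2x-1}$, $S_u$ and $Y\#j\CPB$ are
simply connected and not spin, and have the same $e$ and $\sigma$. They
are homeomorphic by Freedman's theorem~\cite{Fr}. The claims about
metrics follow from Theorem~\ref{t:exist}, from the theorem of Aubin and
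Yau, and from Theorem~\ref{t:obstruction} with $Q=S^4$. The first two
manifolds are not diffeomorphic by Proposition~\ref{p:est}, since $S_u$
has a basic class of positive square.
\end{proof}

The behaviour in Corollary~\ref{c:three} was previously known for
$\CP^2\#k\CPB$ with $5\le k\le8$, see~\cite{RS}. LeBrun and Li~\cite{LL}
recently found infinitely many homeomorphic pairs with Einstein metrics
of opposite signs. Their examples have $e>3|\sigma|$, and they asked for
a version of their construction on the line $e=3|\sigma|$. The pairs
$(M_{400u+39},S_u)$ provide one.

Our proof gives no numerical value for $x_0$, because
Lemma~\ref{l:gap} is proved by contradiction. We also do not know
whether Theorem~\ref{t:main} holds for every non-trivial finite group.

\end{document}
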